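\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tC}{\mathfrak{t}_{\mathbb{C}}}

\title{The localization of the Komar charges of type~II supergravity\\
and the entropy of supersymmetric horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The generalized Komar charge of the supersymmetric Killing vector of a
supergravity solution is known to vanish. We find what supersymmetry implies
for the Komar charges of all the other symmetries that preserve the Killing
spinor in type~IIA, massive IIA and IIB supergravity. The components of the
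Einstein equations along such a symmetry have an equivariant extension made of
spinor bilinears. It completes the Komar 8-form to an equivariantly closed
polyform, which vanishes for the supersymmetric vector. The Komar integrals are
then fixed by the equivariant cohomology of the Page fluxes. For rotating IIB
horizons of topology $S^{3}\times X_{5}$ with a torus symmetry, we prove that
the charges and the entropy obey the extremization equations of the cubic
anomaly function. For $X_{5}=S^{5}$ this gives the entropy formula and the
non-linear charge constraint of AdS$_{5}$ black holes, without using an explicit
solution or a consistent truncation.
\end{abstract}

\tableofcontents

\section{Introduction}

The conserved charges of supersymmetric solutions are not independent. The most
familiar relation between them, the saturation of a BPS bound, is linear. The
known supersymmetric AdS$_{5}$ black holes also obey a non-linear constraint,
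and their entropy is an algebraic function of their charges \cite{KimLee,CKKN}.
One would like to know how much of this follows from local properties of the
forms whose integrals define the charges.

The relevant forms are the generalizations of the Komar charge \cite{Komar},
which are associated with a Killing vector and are closed on-shell. Ort\'{\i}n
\cite{Ortin} found in several theories that the charge of the vector $K$
bilinear in a Killing spinor vanishes when other bilinears are used as momentum
maps. Barbagallo and Ort\'{\i}n \cite{BO} constructed the charges of the type~II
theories and proved this property for them. Meessen and Ort\'{\i}n \cite{MO}
have since traced it to local supersymmetry in a general supergravity. These
statements concern the single vector $K$. They give one linear relation, which
does not determine the individual angular momenta or flavour charges.

The same bilinears appear in equivariant localization \cite{BGS}. In type~II
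supergravity they extend the Page fluxes to equivariantly closed forms
\cite{CLS}, and the existence of such extensions has been explained in terms of
superforms \cite{Galli}. Ref.~\cite{BO} left open the precise relation between
this formalism and the Komar charges.

Here we establish that relation for the two-derivative type~II theories, and we
extend the result of Ref.~\cite{BO} from $K$ to every symmetry $k$ that
preserves the Killing spinor. Our results are the following.

\begin{enumerate}
\item The components of the Einstein equations along $k$ have an equivariant
  extension, Eq.~(\ref{eq:main}). It makes the Komar form of $k$ the top
  component of an equivariantly closed polyform $\cK[k]$. For $k=K$ the whole
  polyform vanishes, and the top component of this statement is the theorem of
  Ref.~\cite{BO}.
\item The Komar integrals of all these symmetries are determined by the
  equivariant Page fluxes, Eqs.~(\ref{eq:fixed}) and (\ref{eq:free}).
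\item On IIB horizons $S^{3}\times X$, under the assumptions listed in
  Section~\ref{sec:horizons}, the charges and the entropy satisfy the attractor
  equations (\ref{eq:attractor}). For $X=S^{5}$ these imply the entropy formula
  and the charge constraint, Eqs.~(\ref{eq:entropy}) and (\ref{eq:constraint}).
\end{enumerate}

The function that appears in the last result is not new. It was proposed by
Hosseini, Hristov and Zaffaroni \cite{HHZ} and identified with an on-shell
action in Ref.~\cite{CCMM}. Gravitational derivations of it and of its
consequences have used explicit solutions, the near-horizon analysis of
5-dimensional supergravities \cite{KL,BCSZZ,DEL}, or the localization of
5-dimensional actions \cite{BGJPS,CT}. What we add is a proof in ten dimensions
in which all the IIB fields may be active and the metric on $X$ is unknown. It
needs neither an asymptotic region nor a prescription for the on-shell action.

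In Section~\ref{sec:theory} we review the theories and their bilinears. In
Section~\ref{sec:local} we derive the local identities, in
Section~\ref{sec:integrals} we integrate them, and in
Section~\ref{sec:horizons} we apply them to horizons.
Section~\ref{sec:conclusions} contains our conclusions.

We use the mostly plus conventions of Refs.~\cite{Tomasiello,LMT}, which differ
by signs from those of Ref.~\cite{BO}. Vectors are identified with 1-forms and
forms with elements of the Clifford algebra. Juxtaposition denotes the Clifford
product, $(A)_{n}$ is the degree-$n$ part of $A$, and
$\langle A\rangle=\frac{1}{32}\mathrm{tr}A$. On $p$-forms
$\lambda A=(-1)^{p(p-1)/2}A$ and $\bar{A}=(-1)^{p}\lambda A$; both operations
reverse products. The chirality matrix $\gamma$ is the volume element, with
$\gamma^{2}=1$ and $\gamma A=\star\lambda A$. Finally, $A_{a}=\imath_{a}A$,
$A\cdot B=\langle A\,\lambda B\rangle$ and
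\begin{equation}
(A,B)_{n}\equiv(A\wedge\lambda B)_{n}=(-1)^{n(n-1)/2}(B,A)_{n}\,.
\end{equation}

\section{The type~II theories and their spinor bilinears}
\label{sec:theory}

We treat all the theories at once, with $s=+1$ for IIA (massive or not) and
$s=-1$ for IIB. The RR polyform $F$ has parity $s$ and satisfies $\gamma F=F$.
With $d_{H}=d-H\wedge$, the string-frame equations that we need are $dH=0$,
$d_{H}F=0$ and
\begin{align}
d(e^{-2\phi}\gamma H)&=-\tfrac12(F,F)_{8}\,,\label{eq:Heom}\\
R_{ab}+2\nabla_{a}\nabla_{b}\phi
&=\tfrac12H_{a}\cdot H_{b}+\tfrac14e^{2\phi}F_{a}\cdot F_{b}\,.\label{eq:Einstein}
\end{align}
A \emph{symmetry} is a Killing vector $k$ that preserves $\phi$, $H$ and $F$.
Its momentum maps $p$, $P$ and its generalized Komar charge \cite{BO} are given
by
\begin{gather}
dp=\imath_{k}H\,,\qquad d_{H}P=(\imath_{k}+p\wedge)F\,,\\
\mathbf{K}[k]=e^{-2\phi}\left(\gamma\,dk+p\wedge\gamma H\right)-\tfrac12(P,F)_{8}\,.
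\label{eq:Komar}
\end{gather}

A Killing spinor $\epsilon=(\epsilon_{1},\epsilon_{2})$ has
$\gamma\epsilon_{1}=\epsilon_{1}$ and $\gamma\epsilon_{2}=-s\epsilon_{2}$, and
it solves
\begin{equation}
\label{eq:KSE}
\begin{aligned}
\nabla_{a}\epsilon_{1}&=\tfrac14H_{a}\epsilon_{1}-\tfrac1{16}e^{\phi}F\gamma_{a}\epsilon_{2}\,,
&\gamma^{a}\nabla_{a}\epsilon_{1}&=(d\phi+\tfrac14H)\epsilon_{1}\,,\\
\nabla_{a}\epsilon_{2}&=-\tfrac14H_{a}\epsilon_{2}-\tfrac1{16}e^{\phi}\bar{F}\gamma_{a}\epsilon_{1}\,,\quad
&\gamma^{a}\nabla_{a}\epsilon_{2}&=(d\phi-\tfrac14H)\epsilon_{2}\,.
\end{aligned}
\end{equation}
Spinors are commuting, and $\bar\epsilon_{i}$ is the Majorana conjugate. No
complex conjugation enters the local identities below, so \emph{the spinors, the
vectors and the fields may be complex}. The bilinears are
\begin{gather}
\Psi_{1}=\epsilon_{1}\bar\epsilon_{1}=K_{1}+\Omega_{1}+\gamma K_{1}\,,\qquad
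\Psi_{2}=\epsilon_{2}\bar\epsilon_{2}=K_{2}+\Omega_{2}-s\gamma K_{2}\,,\qquad
\Phi=\epsilon_{1}\bar\epsilon_{2}\,,\nonumber\\
K,\tilde{K}=\tfrac12(K_{1}\pm K_{2})\,,\qquad
\Omega,\tilde\Omega=\tfrac12(\Omega_{1}\pm s\Omega_{2})\,,
\end{gather}
where the $K_{i}$ are 1-forms and the $\Omega_{i}$ are 5-forms. They satisfy
$\gamma\Omega_{1}=\Omega_{1}$, $\gamma\Omega_{2}=-s\Omega_{2}$,
$\gamma\Phi=\Phi$ and $\epsilon_{2}\bar\epsilon_{1}=-\bar\Phi=-s\lambda\Phi$.

We take from Refs.~\cite{Tomasiello,LMT} the identities
\begin{gather}
\imath_{K_{i}}\Omega_{i}=K_{i}\wedge\Omega_{i}=0\,,\qquad
\imath_{K}\tilde{K}=0\,,\qquad(\imath_{K}+\tilde{K}\wedge)\Phi=0\,,\label{eq:known1}\\
d\tilde{K}=\imath_{K}H\,,\qquad
d_{H}(e^{-\phi}\Phi)=-(\imath_{K}+\tilde{K}\wedge)F\,.\label{eq:known2}
\end{gather}
We also use the fact that $K$ is a symmetry with $\cL_{K}\epsilon=0$
\cite{Tomasiello}, where $\cL_{k}=\nabla_{k}+\frac14dk$ is the spinorial Lie
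derivative.

Let $u$ be a formal variable of degree 2, and let $d_{K}=d-u\imath_{K}$. From
now on $(\ )_{n}$ and $\lambda$ refer to the total degree, so that
$\lambda u=-u$. Eqs.~(\ref{eq:known1}) and (\ref{eq:known2}) say that the fluxes
extend equivariantly (compare Ref.~\cite{CLS}):
\begin{equation}
\cH\equiv H+u\tilde{K}\,,\quad\cF\equiv F-ue^{-\phi}\Phi\,,\qquad
d_{K}\cH=0\,,\quad d_{K}\cF=\cH\wedge\cF\,.
\end{equation}

\section{Unbroken supersymmetry and the Komar polyform}
\label{sec:local}

Define
\begin{equation}
\cH_{7}\equiv e^{-2\phi}(\gamma H+u\Omega)\,,\qquad
\cE_{k}\equiv e^{-2\phi}(\gamma\,dk+u\,k\wedge\tilde\Omega)\,.
\end{equation}
We will prove that, on any supersymmetric solution and for any symmetry $k$,
\begin{align}
d_{K}\cH_{7}&=-\tfrac12(\cF,\cF)_{8}\,,\label{eq:H7}\\
d_{K}\cE_{k}&=-\imath_{k}\cH\wedge\cH_{7}+\tfrac12(\imath_{k}\cF,\cF)_{9}
+2ue^{-2\phi}\mathcal{N}_{k}\,,\label{eq:main}
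\end{align}
where
$\mathcal{N}_{k}=\big((\cL_{k}\epsilon_{1})\bar\epsilon_{1}-s(\cL_{k}\epsilon_{2})\bar\epsilon_{2}\big)_{7}$
vanishes if $k$ preserves the Killing spinor. The order-$u$ part of
Eq.~(\ref{eq:H7}) is the NS5-brane calibration condition of Ref.~\cite{LMT}. The
form $\tilde\Omega$ is known from the calibrations of Kaluza--Klein monopoles
\cite{CS,LMT}. The identity on which this paper rests is Eq.~(\ref{eq:main}).

\subsection{Algebraic identities}

On $p$-forms, set $L_{a}A=\gamma_{a}A$ and $R_{a}A=(-1)^{p}A\gamma_{a}$. The
$L$s anticommute with the $R$s, and $e_{a}\wedge=\frac12(L_{a}+R_{a})$,
$\imath_{a}=\frac12(L_{a}-R_{a})$. It follows that
\begin{equation}
\label{eq:gammav}
\gamma(v\wedge A)=-\imath_{v}\gamma A\,,\qquad\gamma\,\imath_{v}A=-v\wedge\gamma A\,.
\end{equation}
The Clifford and exterior products have the same 10-form part. Hence
$\alpha\wedge\gamma W=(-1)^{p(p+1)/2}(\alpha\cdot W)\gamma$ for $p$-forms
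$\alpha,W$. If $\gamma B=B$, then $(\lambda B)\gamma=-\lambda B$ and
$\alpha\wedge(A,B)_{10-p}=-\langle(\alpha\wedge A)\lambda B\rangle\gamma$.
Comparing the two formulas for $p=1,2,5,6$ and $B=F$ or $\Phi$, we get
\begin{equation}
\label{eq:pairing}
(A,B)_{10-p}=\gamma W\,,\qquad
W_{a_{1}\cdots a_{p}}=\langle(e_{a_{1}}\wedge\cdots\wedge e_{a_{p}}\wedge A)\,\lambda B\rangle\,.
\end{equation}

Next we need two Fierz identities. We have
$\langle A\Phi B\,\lambda\Phi\rangle=-32s\langle A\Psi_{1}\rangle\langle B\Psi_{2}\rangle$
and $R_{[b_{1}}\cdots R_{b_{t}]}\Phi=s^{t}\Phi\gamma_{b_{1}\cdots b_{t}}$, so
\begin{equation}
\langle(L_{[a_{1}}\cdots L_{a_{r}]}R_{[b_{1}}\cdots R_{b_{t}]}\Phi)\,\lambda\Phi\rangle
=-32\,\Psi_{1\,a_{1}\cdots a_{r}}\Psi_{2\,b_{1}\cdots b_{t}}\,.
\end{equation}
This vanishes if $r+t=4$. If $r+t=6$, only $(r,t)=(1,5)$ and $(5,1)$ contribute.
For $(\Phi,\Phi)_{4}$, Eq.~(\ref{eq:pairing}) contains six factors
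$\frac12(L+R)$ and gives
$W=-\frac12(K_{1}\wedge\Omega_{2}+\Omega_{1}\wedge K_{2})$.

For $(\imath_{k}\Phi,\Phi)_{5}$ the sixth factor is $\frac12(L_{k}-R_{k})$. The
product of the six factors differs from its antisymmetrization by terms with
four operators, which drop out. We therefore contract the last slot of the same
6-form with $k$ on the factors labelled 1 and with $-k$ on those labelled 2:
\begin{equation}
W=\tfrac12\left[(k\cdot K_{1})\Omega_{2}+K_{1}\wedge\imath_{k}\Omega_{2}
+(k\cdot K_{2})\Omega_{1}+K_{2}\wedge\imath_{k}\Omega_{1}\right].
\end{equation}
Multiplying by $\gamma$ and using Eqs.~(\ref{eq:gammav}) and (\ref{eq:known1}),
we find
\begin{align}
(\Phi,\Phi)_{4}&=-\tfrac12(\imath_{K_{2}}\Omega_{1}+s\,\imath_{K_{1}}\Omega_{2})
=-2\imath_{K}\Omega\,,\label{eq:F1}\\
(\imath_{k}\Phi,\Phi)_{5}&=\tfrac12\left[(k\cdot K_{2})\Omega_{1}+\imath_{K_{2}}(k\wedge\Omega_{1})
-s(k\cdot K_{1})\Omega_{2}-s\,\imath_{K_{1}}(k\wedge\Omega_{2})\right]\nonumber\\
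&=2\imath_{K}(k\wedge\tilde\Omega)-2(k\cdot\tilde{K})\Omega\,.\label{eq:F2}
\end{align}
These are the order-$u^{2}$ parts of Eqs.~(\ref{eq:H7}) and (\ref{eq:main}).

To handle the terms linear in $F$, we expand in monomials of an orthonormal
frame, labelled by subsets $I,J$ of the ten directions. Let
$\tau_{IJ}=F_{I}(\lambda\Phi)_{J}$ and $m=|I\cap J|$. Since $F\gamma=sF$ and
$\gamma\,\lambda\Phi=-s\lambda\Phi$, we have
\begin{equation}
\label{eq:tau}
\tau_{I^{c}J^{c}}=-\tau_{IJ}\,,\qquad|I^{c}\cap J^{c}|=10-m-\deg\tau_{IJ}\,,\qquad
(\lambda\Phi)_{J}F_{I}=s(-1)^{m}\tau_{IJ}\,.
\end{equation}
We denote by $U_{m}$ the sum of the $\tau_{IJ}$ of degree 6 with a given $m$.
Then $U_{m}=-U_{4-m}$ and $U_{0}=(F,\Phi)_{6}$.

\subsection{The derivatives of the bilinears}

We have $\nabla_{a}\Psi_{i}=M_{ia}-\bar{M}_{ia}$, where
$M_{ia}=(\nabla_{a}\epsilon_{i})\bar\epsilon_{i}$ is given by
\begin{equation}
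\label{eq:M}
M_{1a}=\tfrac14H_{a}\Psi_{1}+\tfrac1{16}e^{\phi}F\gamma_{a}\bar\Phi\,,\qquad
M_{2a}=-\tfrac14H_{a}\Psi_{2}-\tfrac1{16}e^{\phi}\bar{F}\gamma_{a}\Phi\,.
\end{equation}
The bar acts as $-1$ on 6-forms, so
$d\Omega_{i}=(\gamma^{a}M_{ia}-M_{ia}\gamma^{a})_{6}$. We write
$\gamma^{a}M_{ia}$ as twice the value given by the Dirac equation in
Eq.~(\ref{eq:KSE}) minus the value given by Eq.~(\ref{eq:M}). With
$\check{A}=\gamma^{a}A\gamma_{a}=(-1)^{p}(10-2p)A$, this gives
\begin{align}
e^{2\phi}d(e^{-2\phi}\Omega_{1})&=-\tfrac14(H\Psi_{1}+H_{a}\Psi_{1}\gamma^{a})_{6}
-\tfrac1{16}e^{\phi}(\check{F}\bar\Phi+F\check{\bar\Phi})_{6}\,,\\
e^{2\phi}d(e^{-2\phi}\Omega_{2})&=+\tfrac14(H\Psi_{2}+H_{a}\Psi_{2}\gamma^{a})_{6}
-\tfrac1{16}e^{\phi}(\bar\Phi\check{F}+\check{\bar\Phi}F)_{6}\,.
\end{align}
For monomials $H$ and $\Psi$ with $m$ directions in common,
$H\Psi+H_{a}\Psi\gamma^{a}=(2m-2)H\Psi$. In degree 6 the 5-form part of
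$\Psi_{i}$ has $m=1$ and drops out, while the 9-form part has $m=3$. The two
$H$ terms are therefore $\imath_{K_{1}}\gamma H$ and $s\,\imath_{K_{2}}\gamma H$.

By Eq.~(\ref{eq:tau}), the first RR bracket is
$\sum_{m}(8-4m)U_{m}=16U_{0}+8U_{1}$, and the second is $s(16U_{0}-8U_{1})$.
Thus\footnote{These equations correspond to Eqs.~(2.25b,c) of Ref.~\cite{LMT},
with $U_{1}=-(\Phi_{a},F^{a})_{6}$. In the IIA case, the RR term printed in
their Eq.~(2.25c) has the opposite sign to ours if $F_{a}=\imath_{a}F$. We agree
with their Eqs.~(2.31) and (2.33), from which it is deduced.}
\begin{align}
e^{2\phi}d(e^{-2\phi}\Omega)&=\imath_{K}\gamma H-e^{\phi}(F,\Phi)_{6}\,,\label{eq:dOmega}\\
e^{2\phi}d(e^{-2\phi}\tilde\Omega)&=\imath_{\tilde{K}}\gamma H-\tfrac12e^{\phi}U_{1}\,.\label{eq:dOmegat}
\end{align}
Eqs.~(\ref{eq:Heom}), (\ref{eq:dOmega}) and (\ref{eq:F1}) are the three
components of Eq.~(\ref{eq:H7}), which is now proved.

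The 1-form part of Eq.~(\ref{eq:M}) gives
\begin{equation}
(dK)_{ab}=(\imath_{\tilde{K}}H)_{ab}
+\tfrac18e^{\phi}\langle((L_{b}R_{a}-L_{a}R_{b})F)\,\lambda\Phi\rangle\,.
\end{equation}
By chirality $F\,\lambda\Phi=(\lambda\Phi)F=0$. The operator in the last term
can therefore be replaced by $-4\,e_{a}\wedge e_{b}\wedge$, and
Eq.~(\ref{eq:pairing}) yields the identity of Ref.~\cite{BO}:
\begin{equation}
\label{eq:dK}
\gamma\,dK+\tilde{K}\wedge\gamma H+\tfrac12e^{\phi}(\Phi,F)_{8}=0\,.
\end{equation}

\subsection{The equivariant Einstein equations}

Two orders of Eq.~(\ref{eq:main}) remain to be checked. At order $u^{0}$ we use
$\nabla^{2}k_{b}=-R_{ab}k^{a}$, $\cL_{k}\phi=0$ and Eqs.~(\ref{eq:gammav}) and
(\ref{eq:pairing}):
\begin{gather}
d(e^{-2\phi}\gamma\,dk)=2e^{-2\phi}k^{a}(R_{ab}+2\nabla_{a}\nabla_{b}\phi)\,\gamma e^{b}\,,\nonumber\\
\imath_{k}H\wedge\gamma H=-k^{a}(H_{a}\cdot H_{b})\,\gamma e^{b}\,,\qquad
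(\imath_{k}F,F)_{9}=k^{a}(F_{a}\cdot F_{b})\,\gamma e^{b}\,.
\end{gather}
At this order Eq.~(\ref{eq:main}) is thus Eq.~(\ref{eq:Einstein}) contracted
with $k$.

At order $u$, we use the fact that for any 2-form $\omega$
\begin{equation}
\tfrac12\big(\omega(\Psi_{1}-s\Psi_{2})\big)_{7}=\omega\wedge\tilde\Omega-\imath_{K}\gamma\omega\,,\quad
\tfrac12\big(\omega(\Psi_{1}+s\Psi_{2})\big)_{7}=\omega\wedge\Omega-\imath_{\tilde{K}}\gamma\omega\,.
\end{equation}
Let $\mathcal{O}$ be the coefficient of $u$ in $e^{2\phi}d_{K}\cE_{k}$. By the
first of these identities and Eq.~(\ref{eq:dOmegat}),
\begin{equation}
\mathcal{O}=\tfrac12\big(dk\,(\Psi_{1}-s\Psi_{2})\big)_{7}
-k\wedge\imath_{\tilde{K}}\gamma H+\tfrac12e^{\phi}k\wedge U_{1}\,.
\end{equation}
Now we substitute
$dk\,\Psi_{i}=4(\cL_{k}\epsilon_{i})\bar\epsilon_{i}-4k^{a}M_{ia}$. The $H$
terms are evaluated with the second identity for $\omega=\imath_{k}H$ and with
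$\imath_{\tilde{K}}\gamma\,\imath_{k}H=-(k\cdot\tilde{K})\gamma H+k\wedge\imath_{\tilde{K}}\gamma H$.
In the RR terms we use $(\bar{F}k\Phi)_{7}=-(\bar\Phi kF)_{7}$. The result is
\begin{align}
\mathcal{O}&=2\mathcal{N}_{k}-\imath_{k}H\wedge\Omega-(k\cdot\tilde{K})\gamma H
+e^{\phi}\mathcal{R}\,,\label{eq:O}\\
\mathcal{R}&\equiv\tfrac12k\wedge U_{1}-\tfrac18\big(sFk\,\lambda\Phi-(\lambda\Phi)kF\big)_{7}\,.
\end{align}

Since $\mathcal{R}$ is algebraic and linear in $k$, we may take $k=e^{c}$. Let
$i=1$ if $c\in I$ and $i=0$ otherwise, and define $j$ likewise for $J$. Let
$W^{ij}_{m}$ be the sum of the products $k\tau_{IJ}$ of degree 7 with given
$i,j,m$. In these products $\tau_{IJ}$ has degree 6 if $i=j$ and degree 8 if
$i\neq j$. Eq.~(\ref{eq:tau}) then gives $W^{00}_{m}=-W^{11}_{4-m}$ and
$W^{10}_{m}=-W^{01}_{2-m}$, and we find
\begin{align}
\big(sFk\,\lambda\Phi-(\lambda\Phi)kF\big)_{7}
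&=\sum_{i,j,m}\left[(-1)^{i}-(-1)^{j+m}\right]W^{ij}_{m}\nonumber\\
&=4\left(W^{00}_{1}-W^{11}_{1}+W^{01}_{0}-W^{10}_{0}\right),\\
k\wedge U_{1}&=W^{00}_{1}+W^{11}_{1}\,,\\
(\imath_{k}F,\Phi)_{7}&=W^{10}_{0}+W^{11}_{1}\,,\\
(\imath_{k}\Phi,F)_{7}=s(F\wedge\imath_{k}\lambda\Phi)_{7}&=W^{01}_{0}-W^{11}_{1}\,.
\end{align}
Therefore
\begin{equation}
\mathcal{R}=W^{11}_{1}+\tfrac12(W^{10}_{0}-W^{01}_{0})
=\tfrac12(\imath_{k}F,\Phi)_{7}-\tfrac12(\imath_{k}\Phi,F)_{7}\,,
\end{equation}
and Eq.~(\ref{eq:O}) is the order-$u$ part of Eq.~(\ref{eq:main}). Q.E.D.

\subsection{The Komar polyform}

Assume from now on that $\cL_{k}\epsilon=0$. Let $p$ be a 1-form with
$d_{K}p=\imath_{k}\cH$, and let $\cP=P+O(u)$ be any polyform. We define
\begin{equation}
\cK[k]\equiv\cE_{k}+p\wedge\cH_{7}-\tfrac12(\cP,\cF)_{8}=\mathbf{K}[k]+O(u)\,.
\end{equation}
Since $d_{K}\lambda\cF=-\cH\wedge\lambda\cF$, Eqs.~(\ref{eq:H7}) and
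(\ref{eq:main}) imply
\begin{equation}
\label{eq:dcK}
d_{K}\cK[k]=\tfrac12\big((\imath_{k}+p\wedge)\cF-(d_{K}-\cH\wedge)\cP\,,\,\cF\big)_{9}\,.
\end{equation}
Hence \emph{$\cK[k]$ is equivariantly closed whenever $\cP$ solves the
equivariant momentum map equation}
\begin{equation}
\label{eq:eqmm}
(d_{K}-\cH\wedge)\cP=(\imath_{k}+p\wedge)\cF\,.
\end{equation}

For $k=K$, Eqs.~(\ref{eq:known1}) and (\ref{eq:known2}) show that $p=\tilde{K}$
and $\cP=-e^{-\phi}\Phi$ are solutions. The 8-form part of $\cK[K]$ then
vanishes by Eq.~(\ref{eq:dK}). Its only other component is $ue^{-2\phi}$ times
\begin{equation}
K\wedge\tilde\Omega+\tilde{K}\wedge\Omega+\tfrac12(\Phi,\Phi)_{6}
=\tfrac12(K_{1}\wedge\Omega_{1}-sK_{2}\wedge\Omega_{2})=0\,,
\end{equation}
where $(\Phi,\Phi)_{6}=0$ by antisymmetry. Thus $\cK[K]=0$.

\section{The localization of the Komar integrals}
\label{sec:integrals}

Let $\Sigma$ be a closed, connected, oriented 8-dimensional submanifold on which
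a torus $T$ acts. Let $\tC$ be the complexified Lie algebra of $T$. We assume
that
\begin{enumerate}
\item[(a)] $K$ is tangent to $\Sigma$ and restricts to an element of $\tC$;
\item[(b)] $\tC$ extends to commuting symmetries $k$ of the solution with
  $\cL_{k}\epsilon=0$;
\item[(c)] $b_{1}(\Sigma)=0$ and $H$ is exact on $\Sigma$.
\end{enumerate}
In this section all forms are pulled back to $\Sigma$ and are $T$-invariant, so
that $d_{K}^{2}=0$ and $\{d_{K},\imath_{k}\}=0$.

\subsection{Page fluxes}

Write $H=dB$. The 1-form $\tilde{K}+\imath_{K}B$ is closed, hence equal to
$d\Upsilon$ for some function $\Upsilon$. Thus $\cH=d_{K}\mathcal{B}$ with
$\mathcal{B}=B+u\Upsilon$. As in Ref.~\cite{CLS}, the equivariant Page flux
\begin{equation}
\hat\cF\equiv e^{-\mathcal{B}}\wedge\cF=\hat{F}+O(u)
\end{equation}
is $d_{K}$-closed. We take $p=-\imath_{k}B$, which satisfies
$d_{K}p=\imath_{k}\cH$, and we write $\cP=e^{\mathcal{B}}\wedge\hat\cP$. Then
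$(\cP,\cF)=(\hat\cP,\hat\cF)$, and Eq.~(\ref{eq:eqmm}) becomes
$d_{K}\hat\cP=\imath_{k}\hat\cF$.

Fix ordinary momentum maps $\hat{P}_{k}$, linear in $k$, with
$d\hat{P}_{k}=\imath_{k}\hat{F}$. We define the Komar integral $Q[k]$ and a
$d_{K}$-closed polyform $\cZ_{k}$ by
\begin{equation}
Q[k]\equiv\int_{\Sigma}\mathbf{K}[k]\,,\qquad
u\cZ_{k}\equiv\imath_{k}\hat\cF-d_{K}\hat{P}_{k}\,.
\end{equation}
The class of $\cZ_{k}$ does not change under
$\hat\cF\to\hat\cF+d_{K}\mathcal{C}$, $\hat{P}_{k}\to\hat{P}_{k}-\imath_{k}C$,
where $C=\mathcal{C}|_{u=0}$. Indeed, $\cZ_{k}$ shifts by
$-d_{K}\imath_{k}(\mathcal{C}-C)/u$.

We will use the localization formula \cite{BV,AB}. For a $d_{K}$-closed form
$\mathcal{Y}$ it reads
$\int_{\Sigma}\mathcal{Y}=\sum_{Z}\int_{Z}\mathcal{Y}/\mathfrak{e}_{Z}$. Here
$Z$ runs over the components of the zero set of $K$ in $\Sigma$, and
$\mathfrak{e}_{Z}$ is the equivariant Euler form of the normal bundle of $Z$ in
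$\Sigma$. For complex $K$, the zeros are those common to its real and imaginary
parts.

\subsection{Supersymmetric vectors with zeros}

Suppose that $\cZ_{k}=d_{K}\mathcal{W}$, so that
$\hat\cP=\hat{P}_{k}+u\mathcal{W}$ solves Eq.~(\ref{eq:eqmm}). In the IIA
theories this is automatic when the odd Betti numbers of $\Sigma$ vanish, since
$\cZ_{k}$ is odd and can be integrated order by order in $u$. The terms
$\cE_{k}+p\wedge\cH_{7}$ in $\cK[k]$ contain only 8- and 6-forms. Hence, if
every $Z$ has dimension less than 6,
\begin{equation}
\label{eq:fixed}
Q[k]=-\frac12\sum_{Z}\int_{Z}\frac{(\hat\cP,\hat\cF)_{8}}{\mathfrak{e}_{Z}}\,.
\end{equation}
The metric does not appear on the right-hand side.

This formula has a useful consequence when the zeros are isolated. At each zero,
$\hat\cF$ has the form $e^{-u\Upsilon}(F_{0}-u\varphi)$, with
$\varphi=e^{-\phi}\Phi_{0}$. Suppose that $\hat\cF$ belongs to a smooth family
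of $d_{\xi}$-closed extensions $\hat\cF(\xi)$ of $\hat{F}$, for $\xi\in\tC$ near
$K$, which keep this form at the zeros. This condition involves only equivariant
cohomology; it does not require a family of solutions. Then
\begin{equation}
\label{eq:gradient}
Q[k]=\partial_{k}\cI\big|_{\xi=K}\,,\qquad
\cI(\xi)\equiv\frac12\int_{\Sigma}(\Xi,\hat{F})_{8}\,,\qquad
\Xi\equiv\partial_{u}\hat\cF(\xi)\big|_{u=0}-\hat{P}_{\xi}\,,
\end{equation}
where $\partial_{k}$ is the derivative with respect to $\xi$ in the direction
$k$.

To see this, differentiate $d_{\xi}\hat\cF(\xi)=0$. It follows that
$\hat\cP=u^{-1}\partial_{k}\hat\cF$ is an equivariant momentum map, with
$u$-independent part $\hat{P}_{k}+\partial_{k}\Xi$. At a zero,
\begin{equation}
\hat\cP\,\lambda\hat\cF
=-\left[\partial_{k}\Upsilon\,(F_{0}-u\varphi)+\partial_{k}\varphi\right](F_{0}+u\varphi)
\end{equation}
has no $u^{4}$ term. By Eq.~(\ref{eq:fixed}), the Komar integral built with this
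momentum map vanishes. That integral is $Q[k]-\partial_{k}\cI$, which proves
Eq.~(\ref{eq:gradient}).

\subsection{Supersymmetric vectors without zeros}

If $K$ has no zeros on $\Sigma$, there is an invariant 1-form $\eta$ with
$\imath_{K}\eta=1$. For a closed $\mathcal{X}$ of degree 7, the equation
$d_{K}\mathcal{Y}=u\mathcal{X}$ then has the solution
$\mathcal{Y}=u\,\eta\,(d_{K}\eta)^{-1}\mathcal{X}$, which is polynomial in $u$
because $\dim\Sigma=8$. We set $\oint\mathcal{X}\equiv\int_{\Sigma}\mathcal{Y}$.
By the localization formula, any other solution $\mathcal{Y}$ gives the same
number. If $\mathcal{X}=d_{K}\mathcal{W}$, we can take
$\mathcal{Y}=u\mathcal{W}$, which has no 8-form part. Thus $\oint$ depends only
on the class of $\mathcal{X}$.

With $\hat\cP=\hat{P}_{k}$, Eq.~(\ref{eq:dcK}) reads
$d_{K}\cK[k]=\frac12u(\cZ_{k},\hat\cF)_{7}$. Therefore
\begin{equation}
\label{eq:free}
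Q[k]=\frac12\oint(\cZ_{k},\hat\cF)_{7}\,,
\end{equation}
whether or not an equivariant momentum map exists.

\section{The charges and the entropy of type~IIB horizons}
\label{sec:horizons}

Let $\Sigma=S^{3}\times X$ with $b_{1}(X)=0$. Let $T=U(1)^{2}\times T_{X}$ act
on each factor separately, rotating the two planes of
$S^{3}\subset\mathbb{C}^{2}$ through angles $\psi_{i}$. We do not assume a
product metric. Besides (a)--(c), we assume that
\begin{enumerate}
\item[(d)] $\hat{F}_{3}$ is exact on $\Sigma$ and $n\equiv\int_{X}\hat{F}_{5}\neq0$;
\item[(e)] the components $\omega_{i}$ of $K$ along $\partial_{\psi_{i}}$ satisfy
  $\omega_{1}\omega_{2}\neq0$.
\end{enumerate}
Conditions (c) and (d) say that there is D3-brane charge and no five-brane
charge. Condition (e) implies that $K$ has no zeros on $\Sigma$.

\subsection{The charges}

Let $x_{i}=|z_{i}|^{2}$ on $S^{3}$, and orient $S^{3}$ by the unit volume form
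$\nu=dx_{1}\wedge d\psi_{1}\wedge d\psi_{2}/4\pi^{2}$. The 1-form
$\alpha_{K}=(\omega_{1}x_{2}d\psi_{2}+\omega_{2}x_{1}d\psi_{1})/4\pi^{2}$
satisfies $d\alpha_{K}=\imath_{K}\nu$, and we define $\alpha_{k}$ in the same
way. Then
\begin{equation}
\cV\equiv\nu+u\alpha_{K}\,,\qquad d_{K}\cV=eu^{2}\,,\qquad
e\equiv-\imath_{K}\alpha_{K}=-\frac{\omega_{1}\omega_{2}}{4\pi^{2}}\,.
\end{equation}
Fix an invariant 5-form $f$ on $X$ with integral $n$. Let $V$ be the space of
pairs $(k,\sigma_{k})$, where $k\in\tC$ and $\sigma_{k}$ is an invariant 3-form
on $X$, defined modulo exact forms, with $d\sigma_{k}=\imath_{k}f$. Every $k$
occurs, because $b_{4}(X)=0$. The pairs with $k=0$ label the baryonic charges.

Each element of $V$ defines a charge as follows. Write
$\hat{F}_{5}=f+\nu\wedge\beta+dC_{4}$, with $\beta$ a closed 2-form on $X$, and
take
\begin{gather}
\hat{P}_{3}=\sigma_{k}+\alpha_{k}\wedge\beta+\mu_{k}\nu-\imath_{k}C_{4}\,,\label{eq:P3}\\
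d\mu_{k}=\imath_{k}\beta\,,\qquad\int_{X}(\sigma_{k}\wedge\beta+\mu_{k}f)=0\,.\label{eq:norm}
\end{gather}
The last condition fixes the additive constant in $\mu_{k}$. Under
$\beta\to\beta+d\theta$, $C_{4}\to C_{4}+\nu\wedge\theta$, it is preserved by
$\mu_{k}\to\mu_{k}-\imath_{k}\theta$, and $\hat{P}_{3}$ changes by an exact
form. The other momentum maps exist because $\hat{F}_{1}$, $\hat{F}_{3}$ and
$\hat{F}_{7}$ are exact, and their ambiguities do not affect $Q[k]$. This
definition makes no use of supersymmetry. For $k=0$ it gives the Page charge
$\int_{X}\sigma_{0}\wedge\beta$. For $X=S^{5}$ one can take $\beta=\mu_{k}=0$.

We now evaluate Eq.~(\ref{eq:free}). Since $b_{1}(\Sigma)=0$, the forms
$\hat\cF_{1}$ and $\hat\cF_{3}$ are $d_{K}$-exact. The choice
$\hat{P}_{1}=-\imath_{k}C_{2}$, where $\hat{F}_{3}=dC_{2}$, sets the degree-0
part of $\cZ_{k}$ to zero. Only $\hat\cF_{5}$ and the degree-2 part of $\cZ_{k}$
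contribute.

The forms $a+\cV\wedge b$, with $a$ and $b$ equivariant forms on $X$, make up a
subcomplex. By the K\"unneth formula its inclusion is an isomorphism in
cohomology at $u=0$. The five lemma and induction on the degree extend this to
the full complexes. Such a form is closed when $d_{K}a+eu^{2}b=0$. In degree 5,
a term $u^{2}a_{1}$ can be removed by subtracting $d_{K}(\cV\wedge a_{1})/e$.
Up to a $d_{K}$-exact form, therefore,
\begin{equation}
\hat\cF_{5}=f+u\sigma_{K}+\cV\wedge\beta\,,\qquad
d\sigma_{K}=\imath_{K}f\,,\qquad\beta=\imath_{K}\sigma_{K}/e\,.
\end{equation}
In this way the Killing spinor selects a point $y_{K}=(K,\sigma_{K})$ of $V$.
The exact part can be dropped together with $C_{4}$, since the class of
$\cZ_{k}$ does not depend on it.

Let a dot denote the derivative at $y_{K}$ in the direction $(k,\sigma_{k})$, so
that $\dot{e}=-\imath_{k}\alpha_{K}-\imath_{K}\alpha_{k}$ and
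$e\dot\beta=\imath_{k}\sigma_{K}+\imath_{K}\sigma_{k}-\dot{e}\beta$. Using
$\imath_{K}\beta=0$, we obtain
\begin{align}
(\cZ_{k})_{2}&=\imath_{k}(\sigma_{K}+\alpha_{K}\wedge\beta)+\imath_{K}\hat{P}_{3}
=e\dot\beta+d(\mu_{k}\alpha_{K})\nonumber\\
&=e(\dot\beta-u\mu_{k})+d_{K}(\mu_{k}\alpha_{K})\,.
\end{align}
For a closed form $a+\cV\wedge b$ of degree 7 we have $a=ua_{5}+O(u^{2})$, and
$\mathcal{Y}=\cV\wedge a/(eu)$ solves $d_{K}\mathcal{Y}=u(a+\cV\wedge b)$. Hence
$\oint(a+\cV\wedge b)=e^{-1}\int_{X}a_{5}$. In our case
$a=e(\dot\beta-u\mu_{k})\wedge(f+u\sigma_{K})$, and Eqs.~(\ref{eq:free}) and
(\ref{eq:norm}) give
\begin{equation}
Q[k]=\frac12\int_{X}(\sigma_{K}\wedge\dot\beta-\mu_{k}f)
=\frac12\int_{X}(\sigma_{K}\wedge\dot\beta+\sigma_{k}\wedge\beta)\,.
\end{equation}
The right-hand side is a derivative. Restoring the factor
$\kappa=(2\pi)^{-7}\ell_{s}^{-8}$ that multiplies the action, we conclude that
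\begin{equation}
\label{eq:I}
\kappa Q=d\cI\big|_{y_{K}}\,,\qquad
\cI(\xi,\sigma)\equiv-\frac{2\pi^{2}\kappa}{\omega_{1}\omega_{2}}
\int_{X}\sigma\wedge\imath_{\xi}\sigma\,,
\end{equation}
as linear functions on $V$, where the $\omega_{i}$ are now the components of
$\xi$. The integral is the cubic form which, for Einstein manifolds $X$, gives
the 't~Hooft anomalies of the dual field theory \cite{BPT}.

\subsection{The entropy}

Let $\Sigma$ be the zero set of a symmetry $\zeta$ that commutes with $T$ and
acts on the normal plane as a boost of unit rate. On $\Sigma$ the form
$\gamma\,d\zeta$ is twice the area element, for one choice of the sign of
$\zeta$. With that choice
$\kappa\int_{\Sigma}e^{-2\phi}\gamma\,d\zeta=S/2\pi$, where $S$ is the
Bekenstein--Hawking entropy.

Suppose that $T$ acts by symmetries of the solution and that
$\epsilon=\epsilon_{+}+\epsilon_{-}$, with
\begin{equation}
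\label{eq:weights}
\cL_{\zeta}\epsilon_{\pm}=\pm\tfrac12\epsilon_{\pm}\,,\qquad
\cL_{k}\epsilon_{\pm}=\pm ir(k)\epsilon_{\pm}\,,
\end{equation}
for the generators $k$ of $T$ and some linear function $r$. The vectors
$k-2ir(k)\zeta$ preserve $\epsilon$ and coincide with $k$ on $\Sigma$, so (b)
holds. Let $\mathcal{Q}$ denote $\kappa$ times the Komar integrals of the
vectors $k$ themselves, with the momentum maps (\ref{eq:P3}). Applying
Eq.~(\ref{eq:I}) to $k-2ir(k)\zeta$ gives
\begin{equation}
\label{eq:attractor}
\mathcal{Q}+2\Lambda\,r=d\cI\big|_{y_{K}}\,,\qquad\Lambda\equiv\frac{S}{2\pi i}\,.
\end{equation}
These are the equations for a critical point of $\cI(y)-\mathcal{Q}(y)$ on a
level set of $r$, with $\Lambda$ as the Lagrange multiplier. The function $\cI$
is homogeneous of degree 1. If $r(K)\neq0$, we can therefore rescale $y_{K}$ so
that $2r(y_{K})=2\pi i$, and the critical value is then $S$. This is the
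extremization principle of Ref.~\cite{HHZ}, for an arbitrary $X$ and including
the baryonic charges.

\subsection{Near-horizon geometries}

We now show that (a) and Eq.~(\ref{eq:weights}) hold for real, Lorentzian
horizons. The idea is to add two Killing spinors of opposite boost weights, as
in the localization of the quantum entropy function \cite{DGM}.

Consider a smooth supersymmetric IIB near-horizon geometry, with Einstein-frame
metric
\begin{equation}
ds^{2}=2dv\left(d\rho+\rho h-\tfrac12\rho^{2}\Delta\,dv\right)+ds^{2}_{\Sigma}\,,\qquad
\zeta=\pm(v\partial_{v}-\rho\partial_{\rho})\,.
\end{equation}
We assume that the axio-dilaton is single-valued, that $T$ preserves all the
fields, and that $T$ is a maximal torus of the isometry group of $\Sigma$.

Gran, Gutowski and Papadopoulos \cite{GGP} proved the following. The Killing
spinors split into two families, determined by spinors $\eta_{\pm}$ on $\Sigma$;
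these are the two eigenspaces of $\cL_{\zeta}$. Their dimensions differ by twice
a Dirac index, which vanishes on $S^{3}\times X$. When the fluxes do not all
vanish, $\cL_{\partial_{v}}$ maps the $\eta_{-}$ family injectively into the
$\eta_{+}$ family. Finally, the bilinear of a spinor in the $\eta_{+}$ family
restricts on $\Sigma$ to a constant multiple of $\partial_{v}$.

Take a $T$-eigenvector $\chi$ in the complexified $\eta_{-}$ family, and set
$\chi'=\cL_{\partial_{v}}\chi^{*}$. The two spinors have opposite weights, so
$\epsilon=\chi+\chi'$ satisfies Eq.~(\ref{eq:weights}). On the axis of
$\partial_{\psi_{i}}$ the Lie derivative reduces to $\frac14dk$, whose
eigenvalues are $\pm i/2$. Since Killing spinors have no zeros,
$r(\partial_{\psi_{i}})=\pm\frac12$. In particular, $r\neq0$.

Write $K(\cdot,\cdot)$ for the symmetric bilinear extension of $K$. On $\Sigma$,
the vector $K(\chi',\chi')$ is a constant multiple of $\partial_{v}$. It also
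has non-zero $T$-weight, so it vanishes there.

A bilinear $Y$ of two spinors in the $\eta_{-}$ family restricts to
$\Gamma\partial_{\rho}$ for some function $\Gamma$, because of its boost weight.
The $(v,i)$ component of the Killing equation reads
\begin{equation}
\label{eq:Gamma}
[\partial_{v},Y]\big|_{\Sigma}=-(d\Gamma+\Gamma h)\,.
\end{equation}
The left-hand side is a Killing vector of $\Sigma$, so
$\nabla^{i}(\partial_{i}\Gamma+h_{i}\Gamma)=0$. This elliptic operator has index
zero, and by the maximum principle the kernel of its adjoint consists of the
constants. Its own kernel is therefore one-dimensional, and hence $T$-invariant.
It follows that $K(\chi,\chi)$, which has non-zero weight, vanishes on $\Sigma$
as well.

What remains is $K|_{\Sigma}=2K(\chi,\chi')$. This vector commutes with $\zeta$
and with $T$. It is therefore tangent to $\Sigma$ and, by maximality, belongs to
$\tC$. This proves (a).

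The real part of $K|_{\Sigma}$ is $[\partial_{v},K(\chi,\chi^{*})]$. By
Eq.~(\ref{eq:Gamma}) it equals $-(d\Gamma+\Gamma h)$, with $\Gamma$ a non-zero
element of the kernel. This Killing vector is determined up to scale by the
metric alone. We say that the horizon \emph{rotates in both planes} if its
components along $\partial_{\psi_{1}}$ and $\partial_{\psi_{2}}$ are both
non-zero. In that case (e) holds. Thus Eq.~(\ref{eq:attractor}) is satisfied by
every such horizon that obeys (c) and (d) and rotates in both planes.

\subsection{The case $X=S^{5}$}

Let $T=U(1)^{5}$ act in the standard way, with weights $\Delta_{A}$ on $S^{5}$,
and let $n=(2\pi\ell_{s})^{4}N\neq0$. Several of our assumptions are now
automatic. Integrating $dF_{7}=H\wedge F_{5}$ over $\Sigma$ shows that $H$ is
exact, and integrating Eq.~(\ref{eq:Heom}) then shows that $\hat{F}_{3}$ is
exact. The torus is also maximal. A Killing vector that commutes with $T$ is
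tangent to the 2-dimensional orbits, and after subtracting a generator of $T$ it
vanishes on one of them together with its first derivative.

Since $b_{3}(S^{5})=0$, the integral $\int\sigma\wedge\imath_{\xi}\sigma$ is a
cubic polynomial in the $\Delta_{A}$. Writing $\imath_{\xi}\sigma=d\vartheta$
and integrating by parts, we see that it equals $n\,\imath_{\xi}\vartheta$,
where $\imath_{\xi}\vartheta$ is constant. It thus vanishes whenever $\xi$ has a
zero on $S^{5}$, and so it is proportional to $\Delta_{1}\Delta_{2}\Delta_{3}$.

To fix the coefficient, take the Hopf vector, with contact form $\eta$. Then
$f=n\,\eta\wedge(d\eta)^{2}/(2\pi)^{3}$ and
$\sigma=n\,\eta\wedge d\eta/(2\pi)^{3}$, and the integral is $n^{2}/(2\pi)^{3}$.
Since $\kappa n^{2}=2\pi N^{2}$,
\begin{equation}
\cI=-\frac{N^{2}}{2}\,\frac{\Delta_{1}\Delta_{2}\Delta_{3}}{\omega_{1}\omega_{2}}\,.
\end{equation}
This is the function of Ref.~\cite{HHZ}, including its normalization. It
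satisfies identically
$\prod_{A}\partial_{\Delta_{A}}\cI+\frac12N^{2}\prod_{i}\partial_{\omega_{i}}\cI=0$.

Each of the five circles has an axis of codimension 2, so $2r=\pm1$ on each
generator. Replacing $\chi$ by $\chi^{*}$ if necessary, we can make the product
of the five signs positive. Define $Q_{A}=2r\mathcal{Q}$ on the generators of
the rotations of $S^{5}$, and $J_{i}=-2r\mathcal{Q}$ on those of $S^{3}$.
Eq.~(\ref{eq:attractor}) then implies
\begin{equation}
\prod_{A=1}^{3}(Q_{A}+\Lambda)+\frac{N^{2}}{2}\prod_{i=1}^{2}(J_{i}-\Lambda)=0\,.
\end{equation}
For a real solution the charges are real, while $\Lambda$ is imaginary and
non-zero. The imaginary and real parts of this equation give
\begin{gather}
S=2\pi\sqrt{Q_{1}Q_{2}+Q_{2}Q_{3}+Q_{3}Q_{1}-\tfrac12N^{2}(J_{1}+J_{2})}\,,\label{eq:entropy}\\
Q_{1}Q_{2}Q_{3}+\tfrac12N^{2}J_{1}J_{2}
=\left(Q_{1}+Q_{2}+Q_{3}+\tfrac12N^{2}\right)\left(\frac{S}{2\pi}\right)^{2}.\label{eq:constraint}
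\end{gather}
We have proved that \emph{these two relations hold for every smooth
supersymmetric IIB near-horizon geometry with section $S^{3}\times S^{5}$ and
$N\neq0$ that is invariant under the standard $U(1)^{5}$ and rotates in both
planes}. They agree with the relations found for the known black holes
\cite{KimLee,CKKN}.

\section{Conclusions}
\label{sec:conclusions}

In type~II supergravity, the vanishing of the Komar charge of the supersymmetric
vector is one member of a family of identities. The Einstein equations along
every symmetry of the Killing spinor extend equivariantly, and the corresponding
Komar integrals are determined by the equivariant Page fluxes. On
$S^{3}\times X$ these integrals form the gradient of the anomaly function. The
entropy enters through the boost that must accompany a rotation in order to
preserve the spinor.

One consequence is that no horizon in the class of Section~\ref{sec:horizons}
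can violate Eq.~(\ref{eq:constraint}), whichever $U(1)^{5}$-invariant
Kaluza--Klein modes are excited on $S^{5}$. The charges in that equation are
those of the horizon. They coincide with the Komar integrals over a distant
surface when that surface is homologous to $\Sigma$ and the momentum maps extend
to it.

Our equations are necessary conditions, and we have not shown that a horizon
exists whenever they are satisfied. The following questions also remain open.

\begin{enumerate}
\item Does Eq.~(\ref{eq:main}) have an analogue in every supergravity, as the
  vanishing of $\mathbf{K}[K]$ does \cite{MO}? Our proof covers only the
  two-derivative type~II theories.
\item What replaces Eq.~(\ref{eq:attractor}) for horizons with five-brane
  charge, with $\omega_{1}\omega_{2}=0$, or with a non-trivial fibration of $X$?
  The local identities of Section~\ref{sec:local} still hold in these cases.
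\item Is the function $\cI$ of Eq.~(\ref{eq:gradient}) equal in general to the
  localized action of Ref.~\cite{CLS}? If so, the Komar charges would justify
  the prescription for the on-shell action conjectured there.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{KimLee} S.~Kim and K.~Lee, ``1/16-BPS black holes and giant gravitons
in the AdS$_5\times S^5$ space,'' hep-th/0607085.

\bibitem{CKKN} S.~Choi, J.~Kim, S.~Kim and J.~Nahmgoong, ``Large AdS black holes
from QFT,'' arXiv:1810.12067.

\bibitem{Komar} A.~Komar, ``Covariant conservation laws in general relativity,''
Phys. Rev. \textbf{113} (1959) 934.

\bibitem{Ortin} T.~Ort\'{\i}n, ``On the generalized Komar charge of
supersymmetric solutions,'' arXiv:2605.05178.

\bibitem{BO} G.~Barbagallo and T.~Ort\'{\i}n, ``The Komar charges of type II
supergravity and supersymmetric localization,'' arXiv:2610.10045.

\bibitem{MO} P.~Meessen and T.~Ort\'{\i}n, ``Local supersymmetry implies
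momentum map/Gauntlett--Pakis equations and vanishing generalized Komar forms,''
arXiv:2610.20931.

\bibitem{BGS} P.~Benetti Genolini, J.~P.~Gauntlett and J.~Sparks, ``Equivariant
localization in supergravity,'' arXiv:2306.03868.

\bibitem{CLS} C.~Couzens, A.~L\"uscher and J.~Sparks, ``Ten-dimensional
localization,'' arXiv:2607.05529.

\bibitem{Galli} M.~Galli, C.~Kennedy, P.~Raina and G.~Tartaglino-Mazzucchelli,
``Superform approach to equivariant localization in supergravity,''
arXiv:2605.17919.

\bibitem{HHZ} S.~M.~Hosseini, K.~Hristov and A.~Zaffaroni, ``An extremization
principle for the entropy of rotating BPS black holes in AdS$_5$,''
arXiv:1705.05383; ``A note on the entropy of rotating BPS AdS$_7\times S^4$
black holes,'' arXiv:1803.07568.

\bibitem{CCMM} A.~Cabo-Bizet, D.~Cassani, D.~Martelli and S.~Murthy,
``Microscopic origin of the Bekenstein--Hawking entropy of supersymmetric
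AdS$_5$ black holes,'' arXiv:1810.11442.

\bibitem{KL} H.~K.~Kunduri and J.~Lucietti, ``Near-horizon geometries of
supersymmetric AdS$_5$ black holes,'' arXiv:0708.3695.

\bibitem{BCSZZ} F.~Benini, E.~Colombo, S.~Soltani, A.~Zaffaroni and Z.~Zhang,
``Superconformal indices at large $N$ and the entropy of AdS$_5\times$SE$_5$
black holes,'' arXiv:2005.12308.

\bibitem{DEL} M.~David, N.~Ezroura and F.~Larsen, ``The attractor flow for
AdS$_5$ black holes in $\mathcal{N}=2$ gauged supergravity,'' arXiv:2306.05206.

\bibitem{BGJPS} P.~Benetti Genolini, J.~P.~Gauntlett, Y.~Jiao, J.~Park and
J.~Sparks, ``Equivariant localization for $D=5$ gauged supergravity,''
arXiv:2508.08207.

\bibitem{CT} D.~Cassani and E.~Turetta, ``The black hole at the end of the cone:
localizing the anomaly polynomial on toric geometries,'' arXiv:2606.16986.

\bibitem{Tomasiello} A.~Tomasiello, ``Generalized structures of ten-dimensional
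supersymmetric solutions,'' arXiv:1109.2603.

\bibitem{LMT} A.~Legramandi, L.~Martucci and A.~Tomasiello, ``Timelike
structures of ten-dimensional supersymmetry,'' arXiv:1810.08625.

\bibitem{CS} A.~K.~Callister and D.~J.~Smith, ``Topological BPS charges in 10
and 11-dimensional supergravity,'' arXiv:0712.3235.

\bibitem{BV} N.~Berline and M.~Vergne, ``Classes caract\'eristiques
\'equivariantes. Formule de localisation en cohomologie \'equivariante,''
C. R. Acad. Sci. Paris \textbf{295} (1982) 539.

\bibitem{AB} M.~F.~Atiyah and R.~Bott, ``The moment map and equivariant
cohomology,'' Topology \textbf{23} (1984) 1.

\bibitem{BPT} S.~Benvenuti, L.~A.~Pando Zayas and Y.~Tachikawa, ``Triangle
anomalies from Einstein manifolds,'' hep-th/0601054.

\bibitem{DGM} A.~Dabholkar, J.~Gomes and S.~Murthy, ``Quantum black holes,
localization and the topological string,'' arXiv:1012.0265.

\bibitem{GGP} U.~Gran, J.~Gutowski and G.~Papadopoulos, ``Index theory and
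dynamical symmetry enhancement near IIB horizons,'' arXiv:1306.5765.

\end{thebibliography}
\end{document}
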